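\documentclass{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zo}{z_{\mathrm{osc}}}
\newcommand{\yo}{y_{\mathrm{osc}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Synchronization of Nonlinear Circuits in Dynamic Electrical Networks: Nonuniform Lines, Unbounded Slopes, and Exact Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditions are obtained for global synchronization of identical nonlinear circuits coupled through passive linear networks of arbitrary size and topology. They strengthen a small-gain theorem of Dhople, Johnson, D\"orfler, and Hamadeh, which is only sufficient and requires uniform lines and a nonlinearity of bounded slope. We first remove the uniformity assumption, and compute the exact worst-case gain of networks built from given line types. We then treat a class of Li\'enard circuits that includes the Van der Pol oscillator. For networks of $RL$ lines with arbitrary time constants, we give a size-independent threshold on the algebraic connectivity, in the whole range of time constants in which such a threshold exists. If the oscillators are nearly sinusoidal or the lines are fast, the threshold has a closed form, and for uniform lines it is necessary as well as sufficient. For nearly sinusoidal oscillators, a necessary and sufficient condition is also found for every strictly positive real line type. A counterexample shows that the exact threshold does not extend to all parameters and all nonlinearities in the class.
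\end{abstract}

\section{Introduction}

\IEEEPARstart{N}{onlinear} circuits that share an electrical network can lock their terminal voltages without communication, an effect that is used to operate power inverters in parallel \cite{Johnson,Torres}. This paper asks how strong the coupling must be when the lines have dynamics of their own. Our starting point is the main theorem of Dhople, Johnson, D\"orfler, and Hamadeh \cite[Theorem~2]{Dhople}. There, each circuit consists of a passive impedance $\zo$ and a current source with slope at most $\sigma$ in modulus, and all line admittances are positive multiples of one function $y(s)$. The voltages are shown to synchronize if
\begin{equation}\label{eq:old}
\sigma\max_{2\le j\le N}\Big\|\frac{\zo}{1+\zo\lambda_j y}\Big\|_\infty<1,
\end{equation}
where $\lambda_2\le\dots\le\lambda_N$ are the nonzero eigenvalues of the Kron-reduced Laplacian. This result has three limitations: the lines must be uniform, the slope bound excludes the Van der Pol oscillator, and the condition is not necessary.

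Later work has relied mostly on passivity. Symmetric dynamic networks are treated in \cite{Torres}. Kim and De Persis \cite[Proposition~1]{Kim} allow Van der Pol oscillators and nonidentical lines, but the lines must be input strictly passive, which a series $RL$ line is not. Sinha \emph{et al.} synchronize Li\'enard oscillators over uniform \cite{SinhaU} and nonuniform \cite{SinhaH} $RL$ networks after adding derivative feedback or an output filter to each oscillator. Sufficient conditions for dispatchable virtual oscillators with line dynamics appear in \cite{Gross}. For linear nodes, there are exact conditions \cite{Tuna} and phase conditions for nonidentical edges \cite{Wang}. We know of no necessary and sufficient condition for global synchronization of nonlinear circuits of the present type on arbitrary inductive networks.

We address all three limitations. Theorem~\ref{thm:gain} extends \eqref{eq:old} to arbitrary passive lines. Theorem~\ref{thm:RL} concerns Van der Pol and similar oscillators, with no added controller, on $RL$ networks. If $\mu$ is the normalized negative conductance and $\tau$ the largest line time constant, its condition reads
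\begin{equation}\label{eq:new}
\mu\tau<1,\qquad \lambda_2\ \ge\ \lc:=\mu+\frac{\mu\tau^2}{1-\mu\tau}.
\end{equation}
This is necessary for uniform lines. It is sufficient for all networks when $\mu\min\{1,\tau\}$ is below a constant that depends only on the shape of the nonlinearity. For all other parameters, a larger size-independent threshold suffices. Theorem~\ref{thm:spr} gives an exact condition for general line types, and Theorem~\ref{thm:counter} shows that the restriction on $\mu$ cannot be dropped for the whole class.

Two earlier ideas are used. The network bounds behind Theorem~\ref{thm:gain} are matrix versions of the elementary half-plane and circle bounds on the complex conductivity of composites \cite{Milton}. The exact thresholds are proved with frequency-domain multipliers of the kind introduced by O'Shea and by Zames and Falb \cite{ZF}. Such multipliers do not preserve incremental positivity \cite{Kulkarni,Heath}, so they cannot be applied directly to voltage differences. Our main technical step controls the resulting defect through the dynamics of the mean voltage.

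Section~\ref{sec:not} fixes notation, Section~\ref{sec:sys} describes the system, and Section~\ref{sec:prob} formulates the problem. Circuits with finite gain and Li\'enard circuits are treated in Sections~\ref{sec:gain} and~\ref{sec:lie}. Section~\ref{sec:case} contains case studies, and Section~\ref{sec:end} lists what remains open. The nonlinear estimates are proved in the Appendix.

\section{Notation and Preliminaries}\label{sec:not}

Let $\one$ be the vector of $N\ge2$ ones, $\Pi=I-\one\one^{\mathrm T}/N$, $\tilde u=\Pi u$, and $\av{u}=\frac1N\sum_n u_n$. Products and scalar functions of vectors are taken entrywise, and $|u|$ is the Euclidean norm. We write $\sat_R$ for clipping to $[-R,R]$, $1_{\mathcal S}$ for an indicator, and $\mathcal F(z,y)=z/(1+zy)$. The norm $\|\cdot\|_\infty$ of a transfer function is the supremum over $\re s>0$.

If $\psi$ is real and odd, with $\psi,\psi'\in\mathcal L_2(\mathbb R)$, then $\jj\psi(\omega)=\int h(t)e^{-\jj\omega t}dt$ for a real $h$, and the Carlson--Beurling inequality gives
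\begin{equation}\label{eq:CB}
\|h\|_1^2\le\|\psi\|_2\|\psi'\|_2 .
\end{equation}

Unless stated otherwise, the constants implied by $\lesssim$, $\gtrsim$, and $\asymp$ depend only on the function $\phi$ introduced below. They never depend on the size or topology of the network.

\section{System of Coupled Nonlinear Electrical Circuits}\label{sec:sys}

\subsection{Nonlinear Circuit Model}

Each circuit is a passive impedance $\zo=1/\yo$ in parallel with a current source $-g(v)$. It has \emph{finite gain} if $\sigma:=\sup|g'|<\infty$; this is the class of \cite{Dhople}.

In a \emph{Li\'enard circuit}, $\zo$ is a parallel $LC$ tank, which we normalize to $\yo=s+1/s$, and $g(v)=\mu(\phi(v)-v)$ with $\mu>0$. With inductor currents $z$ and injected currents $i$,
\begin{equation}\label{eq:sys}
\dot v=\mu v-\mu\phi(v)-z-i,\qquad \dot z=v .
\end{equation}
We call $\phi\in C^1(\mathbb R)$ \emph{admissible} if $\phi(0)=\phi'(0)=0$, $\liminf_{|v|\to\infty}\phi'(v)>1$, and, for some constant $\beta$,
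\[
0\le\phi'(a)\le\beta\phi'(b)\quad\text{whenever }|a|\le2|b| .
\]
Examples are the Van der Pol characteristic $v^3/3$, the powers $|v|^pv$ with $p>0$, and the saturating characteristic $2(v-\tanh v)$. Neither oddness nor a slope bound is required. Throughout, $\phi$ is admissible.

\subsection{Electrical Network Model}

The network is connected and has no shunt elements. The circuits are attached to $N$ boundary nodes, and any number of interior nodes is allowed. Branch $e$ has admittance $a_ey_e(s)$, where $a_e>0$ is its \emph{weight}, and its \emph{type} $y_e$ is a nonzero rational positive real function. The network is \emph{uniform} if all types coincide.

Whenever all $\re y_e(s)>0$, in particular for $\re s>0$, the interior nodes can be eliminated by Kron reduction \cite{Kron}. This gives $i=Y(s)v$, with $Y=Y^{\mathrm T}$ and $Y\one=0$. Let $L$ be the matrix obtained in the same way when every $y_e$ is replaced by $1$. It is a real Laplacian, with eigenvalues $0<\lambda_2\le\dots\le\lambda_N$ on $\one^\perp$. A uniform network has $Y=yL$. In general, $Y$ is not normal and does not commute with $L$.

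An \emph{$RL$ network with time constants at most $\tau>0$} has
\[
y_e(s)=\frac1{1+s\tau_e},\qquad 0\le\tau_e\le\tau .
\]
Its weights are the reciprocal line resistances. For Li\'enard circuits we only consider networks with proper and stable $Y$, represented by a minimal realization. We will see after Lemma~\ref{lem:kron} that $RL$ networks qualify.

\section{Problem Statement and System Compartmentalization}\label{sec:prob}

\subsection{Global Asymptotic Synchronization}

The circuits \emph{synchronize} if $\tilde v(t)\to0$ for every initial state. They \emph{synchronize uniformly} if, moreover, the convergence is uniform on bounded sets of initial states. Our results on Li\'enard circuits, including the necessary conditions, refer to this second notion. Call a solution \emph{complete} if it is defined and bounded on all of $\mathbb R$.

\begin{lem}\label{lem:att}
Li\'enard circuits synchronize uniformly if and only if $\tilde v\equiv0$ on every complete solution. If $Y=yL$, this requires that
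\begin{equation}\label{eq:char}
s+1/s-\mu+\lambda_2y(s)\ne0\quad\text{for }\re s>0 .
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app:att}.

\subsection{Compartmentalization of Mean and Differential Subsystems}

For circuits with finite gain, define
\[
\tilde\gamma:=\sup_{\re s>0}\big\|(\yo(s)I+Y(s))^{-1}\Pi\big\| .
\]
It is shown in \cite[proof of Theorem~2]{Dhople} that the circuits synchronize if $\sigma\tilde\gamma<1$. That step uses only $\Pi Y=Y\Pi$, which holds here.

For Li\'enard circuits, put $w=\av v$, $\bar z=\av z$, $x=\tilde v$, and
\[
k_n=k(w,x_n):=\int_0^1\phi'(w+sx_n)\,ds\ \ge0 .
\]
On a complete solution, $i$ is the convolution $Yv=Yx$ over the whole past. Hence \eqref{eq:sys} splits into
\begin{align}
&\dot w=-\bar z-\mu p,\quad \dot{\bar z}=w,\quad p:=\phi(w)-w+\av{kx},\label{eq:mean}\\
&\dot x-\mu x+\tilde z+Yx=-\mu\Pi(kx),\quad \dot{\tilde z}=x.\label{eq:diff}
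\end{align}
The left side of \eqref{eq:diff} has the transfer matrix
\[
P(s):=(s+1/s-\mu)I+Y(s).
\]

\section{Global Asymptotic Synchronization of Circuits With Finite Gain}\label{sec:gain}

\subsection{Bounds on the Kron-Reduced Admittance Matrix}

The next lemma replaces the diagonalization of $Y$. It says that half-planes and discs that avoid the origin are preserved by Kron reduction.

\begin{lem}\label{lem:kron}
Fix $s$ with $\re y_e(s)>0$ for all $e$, and let $n,c\in\mathbb C$.
\begin{enumerate}
\item[(i)] If $\re(\bar ny_e)\ge b\ge0$ for all $e$, then $\re(\bar n\,v^*Yv)\ge b\lambda_2|v|^2$ for all $v\perp\one$.
\item[(ii)] If $|y_e-c|\le r\le|c|$ for all $e$, then for all $u,v$,
\[
|u^*(Y-cL)v|\le r\,(u^*Lu)^{1/2}(v^*Lv)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $v_e$ and $i_e=a_ey_ev_e$ be the branch voltages and currents produced by the boundary voltages $v$, and let $i=Yv$. Tellegen's theorem gives $v^*i=\sum_e\bar v_ei_e$. The Dirichlet and Thomson principles for the conductances $a_e$ give
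\[
\sum_ea_e|v_e|^2\ge v^*Lv,\qquad \sum_e|i_e|^2/a_e\ge i^*L^\dagger i,
\]
where $L^\dagger$ is the pseudoinverse. Statement (i) follows. Under the hypothesis of (ii),
\[
|i_e|^2/a_e-2\re(\bar c\,\bar v_ei_e)+(|c|^2-r^2)a_e|v_e|^2\le0 .
\]
Summing over $e$ and using $|c|\ge r$, we obtain
\[
(i-cLv)^*L^\dagger(i-cLv)\le r^2v^*Lv .
\]
Since $i-cLv\perp\one$, the Cauchy--Schwarz inequality gives (ii).
\end{IEEEproof}

For $RL$ networks, (ii) applies on $\re s\ge0$ with $c=r=1/2$. Thus $Y$ is bounded there, so it is proper and stable.

\subsection{Sufficient Condition for Global Asymptotic Synchronization}

Let $\mathcal H$ be the smallest set of functions that contains the types $y_e$ and is closed under the parallel and series means
\[
ty_1+(1-t)y_2,\qquad \big(t/y_1+(1-t)/y_2\big)^{-1},\qquad 0<t<1 .
\]

\begin{thm}\label{thm:gain}
Consider a network with arbitrary line types.
\begin{enumerate}
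\item[(i)] For each $s$ with $\re s>0$, let $\mathcal D(s)$ be a closed disc that contains all $y_e(s)$ and whose interior omits $0$. Then
\[
\tilde\gamma\le\max_{2\le j\le N}\ \sup_{\re s>0}\ \sup_{y\in\mathcal D(s)}|\mathcal F(\zo(s),\lambda_jy)| .
\]
\item[(ii)] We also have
\[
\tilde\gamma\le\sup_{y\in\mathcal H}\ \sup_{\lambda\in[\lambda_2,\lambda_N]}\|\mathcal F(\zo,\lambda y)\|_\infty .
\]
The right side equals the supremum of $\tilde\gamma$ over all networks that are built from these types and have their nonzero Laplacian eigenvalues in $[\lambda_2,\lambda_N]$.
\end{enumerate}
Circuits with finite gain synchronize if either bound is less than $1/\sigma$.
\end{thm}

For a uniform network, (i) with discs of radius zero is exactly \eqref{eq:old}. By (ii), no topology has a larger gain than the worst two-terminal series--parallel combinations of the available lines.

\begin{IEEEproof}
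Fix $s$ with $\re s>0$ and a unit vector $v\perp\one$.

(i) Let the disc have center $c$ and radius $r$. Write $\yo I+cL=UM$, where $U$ is unitary, $M$ is positive semidefinite, and both are functions of $L$. Lemma~\ref{lem:kron}(ii) with $u=Uv$ gives $\re u^*(\yo I+Y)v\ge v^*(M-rL)v$. Therefore
\begin{equation}\label{eq:disc}
|(\yo I+Y)v|\ge\min_{j\ge2}\big(|\yo+c\lambda_j|-r\lambda_j\big).
\end{equation}
If the asserted bound is finite, the $j$th term is the minimum of $|\yo+\lambda_jy|$ over the disc. This proves (i).

(ii) The values $y_e(s)$ lie in a closed disc inside the open right half-plane, and such a disc is closed under both means. So the closure $\mathcal K$ of $\{y(s):y\in\mathcal H\}$ is compact and closed under both means. Let $m>0$ be the minimum of $|\yo+\lambda y|$ on $[\lambda_2,\lambda_N]\times\mathcal K$, attained at $(\lambda_*,y_*)$. Write $\yo+\lambda_*y_*=mn$ and $b=\re(\bar ny_*)$. Differentiating along the two means of $y_*$ and $y_e$, and with respect to $\lambda$, gives
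\[
\re(\bar ny_e)\ge b,\quad \re(\bar ny_*^2/y_e)\le b,\quad \re(\bar n\yo)+b\lambda_j\ge m
\]
for all $e$ and all $j\ge2$.

If $b\ge0$, Lemma~\ref{lem:kron}(i) yields $|(\yo I+Y)v|\ge m$. If $b<0$, put $c=\bar ny_*^2/(2b)=y_*+|c|n$. The second inequality says $\re(c/y_e)\ge1/2$, that is, $|y_e-c|\le|c|$. Since
\[
|\yo+c\lambda_j|-|c|\lambda_j\ge\re(\bar n\yo)+b\lambda_j\ge m,
\]
the same conclusion follows from \eqref{eq:disc}. This proves the bound.

Finally, every $y\in\mathcal H$ is the admittance of a two-terminal network whose weights have effective conductance one. This follows by induction: scale two such networks by $t$ and $1-t$ and join them in parallel, or by $1/t$ and $1/(1-t)$ and join them in series. Multiplying all weights by $\lambda/2$ gives a network with $N=2$, eigenvalue $\lambda$, and $\tilde\gamma=\|\mathcal F(\zo,\lambda y)\|_\infty$.
\end{IEEEproof}

\section{Global Asymptotic Synchronization of Li\'enard Circuits}\label{sec:lie}

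\subsection{A Multiplier Condition}

The passivity argument pairs \eqref{eq:diff} with $x$ and needs $\re u^*P(\jj\omega)u\ge0$ on $\one^\perp$. With inductive lines this fails at high frequencies, however strong the coupling. We pair \eqref{eq:diff} with $x+h*x$ instead.

\begin{lem}\label{lem:mult}
There is $K\ge1$, depending only on $\phi$, with the following property. Let $h$ be a real function with Fourier transform $\jj\psi$, where $\psi$ is real. Suppose that $h$ and the real numbers $c_1,c_2,t_0$ satisfy
\[
\|h\|_1,\ |c_1|,\ \mu t_0\le1/K,\qquad |c_2|\le1,\qquad 0<t_0\le1 .
\]
Suppose also that, for all $\omega>0$ and all unit vectors $u\perp\one$,
\begin{multline}\label{eq:mult}
\re\big[(1-\jj\psi(\omega))\,u^*P(\jj\omega)u\big]\\
\ge K\mu\big[(\psi(\omega)-c_1\sin\omega t_0)^2+c_1^2(\cos\omega t_0-c_2)^2\big].
\end{multline}
Then the Li\'enard circuits synchronize uniformly.
\end{lem}

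The proof is in Appendices~\ref{app:mean} and~\ref{app:mult}. The trigonometric terms allow the right side of \eqref{eq:mult} to vanish at a frequency where $\psi\ne0$. This is what makes exact thresholds possible, since $P(\jj\omega)$ is singular at one frequency when $\lambda_2$ is critical.

\subsection{Networks of $RL$ Lines}

\begin{thm}\label{thm:RL}
There are $K_1,\delta_0>0$, depending only on $\phi$, such that the following hold for all $\mu,\tau>0$ and every $RL$ network with time constants at most $\tau$.
\begin{enumerate}
\item[(i)] If all time constants equal $\tau$, then \eqref{eq:new} is necessary for uniform synchronization.
\item[(ii)] If $\mu\min\{1,\tau\}\le\delta_0$, then \eqref{eq:new} is sufficient for uniform synchronization.
\item[(iii)] For arbitrary $\mu$, the circuits synchronize uniformly if
\[
\mu\tau<1,\qquad\lambda_2\ge\mu+\frac{\mu\tau^2(1+K_1\mu^2)}{1-\mu\tau}.
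\]
\end{enumerate}
\end{thm}

By (i) and (iii), strong coupling synchronizes all these networks if and only if $\mu\tau<1$. By (i) and (ii), if $\mu\le\delta_0$, then \eqref{eq:new} is necessary and sufficient on every uniform $RL$ network, whatever its size, topology, and time constant.

\begin{IEEEproof}
Put $\theta=\mu\tau$. For $y=1/(1+s\tau)$, the zeros in \eqref{eq:char} are those of
\begin{equation}\label{eq:cubic}
\tau s^3+(1-\theta)s^2+(\tau-\mu+\lambda_2)s+1 .
\end{equation}
If none has positive real part, the Routh--Hurwitz conditions give $\theta<1$ and $(1-\theta)(\tau-\mu+\lambda_2)\ge\tau$. This is \eqref{eq:new}, so (i) follows from Lemma~\ref{lem:att}.

Now let $\theta<1$, and suppose that $a:=\omega\psi(\omega)$ lies in $[0,1/\tau]$. Then
\[
\re[(1-\jj\psi)y_e(\jj\omega)]=\frac{1-a\tau_e}{1+\omega^2\tau_e^2}\ge\frac{1-a\tau}{1+\omega^2\tau^2}\ge0 .
\]
By Lemma~\ref{lem:kron}(i), the left side of \eqref{eq:mult} is at least
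\[
S(\omega):=-\mu+a\Big(1-\frac1{\omega^2}\Big)+\lambda_2\frac{1-a\tau}{1+\omega^2\tau^2}.
\]

\emph{Proof of (iii).} Take $c_1=c_2=0$, any small $t_0$, and
\[
\psi=\frac{\mu\omega}{\omega^2+B^2},\qquad B^2=\frac{1-\theta}{\tau^2}+K^2\mu^2 .
\]
Then $h(t)=-\frac\mu2\sgn(t)e^{-B|t|}$, so $\|h\|_1=\mu/B\le1/K$. Also $0\le a\le\mu<1/\tau$, and
\begin{align*}
(\omega^2+B^2)S&=-\mu(B^2+1)+\lambda_2\frac{B^2+(1-\theta)\omega^2}{1+\omega^2\tau^2}\\
&\ge-\mu(B^2+1)+\lambda_2(1-\theta)/\tau^2 .
\end{align*}
With $K_1=K^2+K$, this is at least $K\mu^3\ge(\omega^2+B^2)K\mu\psi^2$. Lemma~\ref{lem:mult} applies.

\emph{Proof of (ii).} Put $\ell=\min\{1,\tau\}$ and $\delta=\mu\ell$, and assume $\delta\le1/2$. Let $\Omega=(1-\theta)^{-1/2}\ge1$, so that $\lc=\mu(1+\Omega^2\tau^2)$. Either $\ell=1$ or $\Omega\le\sqrt2$, and hence $1+\ell\Omega\asymp\Omega$. Take
\begin{gather*}
\psi=2\mu\tau^2\omega^3/Q,\\
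Q=(1+\tau^2\omega^2)(1+\omega^2/\Omega^2)+2\theta\tau^2\omega^4 .
\end{gather*}
Then $0\le a\tau<1$. Expanding $Q$ shows that
\[
Q=1+(\tau^2+1-\theta)\omega^2+(1+\theta)\tau^2\omega^4\asymp(1+\omega)^2(1+\tau\omega)^2
\]
for $\omega>0$. Put $t_0=\ell/\Omega$ and $\nu=t_0|\omega-\Omega|$. Substituting $\lambda_2\ge\lc$ in $S$ gives
\begin{equation}\label{eq:S}
S\ge\frac{\mu\tau^2(\omega^2-\Omega^2)^2}{\Omega^2Q}\gtrsim\mu\Big(\frac{\nu}{1+\ell\omega}\Big)^2 .
\end{equation}
The estimate for $Q$, together with $0\le\omega Q'/Q\le4$, gives
\[
|\psi|\lesssim\frac{\delta\ell\omega}{(1+\ell\omega)^2},\qquad|\psi'|\le\frac{3|\psi|}\omega\lesssim\frac{\delta\ell}{(1+\ell\omega)^2}.
\]
Hence $\|h\|_1\lesssim\delta$ by \eqref{eq:CB}. Integrating $\psi'$, we also get
\[
|\psi(\omega)-\psi(\Omega)|\lesssim\frac{\delta\ell|\omega-\Omega|}{(1+\ell\omega)(1+\ell\Omega)}\lesssim\frac{\delta\nu}{1+\ell\omega}.
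\]
Choose $c_1=\psi(\Omega)/\sin\ell$ and $c_2=\cos\ell$. Then $|c_1|\lesssim\delta/\Omega$ and $\mu t_0\le\delta$. Since $\ell=\Omega t_0$ and $1+\ell\omega\le\Omega(2+\nu)$,
\[
|c_1|\,|e^{\jj\omega t_0}-e^{\jj\ell}|\lesssim\frac\delta\Omega\min\{1,\nu\}\lesssim\frac{\delta\nu}{1+\ell\omega}.
\]
By the last two displays and \eqref{eq:S}, the right side of \eqref{eq:mult} is $\lesssim\delta^2S$. All hypotheses of Lemma~\ref{lem:mult} therefore hold once $\delta$ is below a constant that depends only on $\phi$.
\end{IEEEproof}

\subsection{Uniform Networks With General Line Types}

We return to the networks of \cite[Theorem~2]{Dhople}. A proper, stable, real rational function $y$ is \emph{strictly positive real} if, for some $b>0$ and all real $\omega$,
\[
\re y(\jj\omega)\ge b\,|y(\jj\omega)|/(1+|\omega|)>0 .
\]

\begin{thm}\label{thm:spr}
Let $y$ be strictly positive real. There is $\mu_0>0$, depending only on $\phi$ and $y$, such that for $\mu\le\mu_0$ and every network with $Y=yL$, the Li\'enard circuits synchronize uniformly if and only if \eqref{eq:char} holds.
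\end{thm}

Thus one scalar linear test decides the global behavior of the nonlinear network.

\begin{IEEEproof}
In this proof the constants may also depend on $y$. Necessity is Lemma~\ref{lem:att}. By the implicit function theorem, for small $\mu$ and $\lambda$, the function $s+1/s-\mu+\lambda y(s)$ has a zero
\[
s(\mu,\lambda)=\jj+\tfrac12(\mu-\lambda y(\jj))+O(\mu^2+\lambda^2).
\]
Its real part is strictly decreasing in $\lambda$. It vanishes at some $\lambda_*\asymp\mu$, where $s=\jj\Omega$ with $\Omega=1+O(\mu)$. So \eqref{eq:char} implies $\lambda_2\ge\lambda_*$.

Write $\jj\omega+1/(\jj\omega)-\mu+\lambda_*y(\jj\omega)=G+\jj X$ with $G$ and $X$ real. Both vanish at $\Omega$. The functions $\re y(\jj\omega)$ and $\omega\im y(\jj\omega)$ are bounded rational functions of $\omega^2$. Taking their divided differences at $\Omega^2$, we obtain
\[
G=\mu(\omega^2-\Omega^2)q_1,\qquad\omega X=(\omega^2-\Omega^2)(1+\mu q_2),
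\]
with even functions satisfying $|q_i|+|q_i'|\lesssim1/(1+\omega^2)$. Put
\[
\psi=\frac{\mu\omega}{1+\mu q_2}\Big(\frac{\omega^2-\Omega^2}{1+\omega^4}-q_1\Big).
\]
For small $\mu$ we have $|\psi|+|\psi'|\lesssim\mu/(1+|\omega|)$. Hence $\|h\|_1\lesssim\mu$ and $\re[(1-\jj\psi)y(\jj\omega)]\ge0$. The left side of \eqref{eq:mult} is therefore at least
\[
G+\psi X=\frac{\mu(\omega^2-\Omega^2)^2}{1+\omega^4}\gtrsim\mu\min\{1,|\omega-\Omega|\}^2 .
\]
With $t_0=1$, $c_1=\psi(\Omega)/\sin\Omega$, and $c_2=\cos\Omega$, the right side is $\lesssim\mu^3\min\{1,|\omega-\Omega|\}^2$. Lemma~\ref{lem:mult} applies for small $\mu$.
\end{IEEEproof}

\section{Case Studies}\label{sec:case}

\subsection{Van der Pol and Saturating Oscillators}

Consider Van der Pol oscillators with capacitance $C$, resonant frequency $\omega_0$, and small-signal conductance $-G_0$. In physical units, \eqref{eq:new} reads
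\[
G_0\tau<C,\qquad\lambda_2\ge G_0\Big(1+\frac{\omega_0^2\tau^2}{1-G_0\tau/C}\Big).
\]
For uniform lines it is exact whenever $G_0\min\{1/\omega_0,\tau\}\le\delta_0C$. Neither \eqref{eq:old} nor \cite[Proposition~1]{Kim} applies to this system at any coupling strength.

For two oscillators on one line, violating \eqref{eq:new} destroys synchronization itself, and not only its uniformity. Indeed, the antiphase subspace is invariant, and a solution in it synchronizes only if it tends to the origin. The origin is linearly unstable in that subspace, so by the center-stable manifold theorem almost no such solution synchronizes.

Theorem~\ref{thm:RL} also improves on \eqref{eq:old} where both apply. Let $\phi=2(v-\tanh v)$, so that $\sigma=\mu$. For uniform $RL$ lines, \eqref{eq:old} requires the curve $\yo(\jj\omega)+\lambda_2y(\jj\omega)$ to avoid the disc of radius $\mu$ about $0$. At $\lambda_2=\lc$, the curve passes through the point $\mu$ at $\omega=\Omega$, and its real part has a negative derivative there. So it enters the open disc, and \eqref{eq:old} fails on an interval of values $\lambda_2\ge\lc$ that Theorem~\ref{thm:RL}(ii) covers.

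\subsection{A Steep Nonlinearity}

One would like \eqref{eq:new} to be sufficient for every admissible $\phi$ and every $\mu$. This is false, and $\delta_0$ cannot be chosen independently of $\phi$.

\begin{thm}\label{thm:counter}
For every $\mu\in(0,2)$ there are an admissible $\phi$, a time constant $\tau<1/\mu$, and $\lambda>\lc$ such that no uniform $RL$ network with this time constant and $\lambda_2=\lambda$ synchronizes uniformly.
\end{thm}

\begin{IEEEproof}
Let $\phi_\epsilon(v)=\tanh^3(v/\epsilon)+\epsilon v^3$. It is admissible, because $\phi_\epsilon'(v)/v^2$ lies between two positive constants. Put $T_0=\pi(1-\mu^2/4)^{-1/2}$ and $q=e^{-\mu T_0/2}$.

We first construct a synchronous periodic solution. Start one uncoupled circuit at $(w,z)=(0,-z_0)$ with $z_0>\mu$. It leaves $w=0$ at a speed bounded below independently of $\epsilon$. As $\epsilon\to0$, it follows $\dot w=\mu w-\mu-z$, $\dot z=w$ until it returns transversally to $w=0$. The return time and the value of $z$ on return converge, locally uniformly in $z_0$, to $T_0$ and $(z_0-\mu)/q-\mu$. This affine map has slope $1/q\ne1$ and fixed point $z_*=\mu(1+q)/(1-q)>\mu$. By the intermediate value theorem and oddness, for small $\epsilon$ there are solutions with $w(t+T_\epsilon)=-w(t)$, where $T_\epsilon\to T_0$ and $z_0\to z_*$.

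Along such a solution, $\phi_\epsilon'(w)$ tends to zero uniformly outside windows of length $\sqrt\epsilon$ centered at the zeros of $w$. Over one window,
\[
\int\mu\phi_\epsilon'(w)\,dt\to\int_{-1}^1\frac{\mu\,d\phi}{z_*-\mu\phi}=\log\frac1q .
\]
The variational equation for the Laplacian mode $\lambda$ has matrix $A-\mu\phi_\epsilon'(w)e_1e_1^{\mathrm T}$, where $e_1=(1,0,0)^{\mathrm T}$ and $A$ is the matrix of
\[
\dot x=\mu x-z-i,\qquad\dot z=x,\qquad\tau\,di/dt=\lambda x-i .
\]
Its transition matrix over a time $T_\epsilon$, starting just after a window, therefore tends to
\[
\mathcal M=\big(I-(1-q)e_1e_1^{\mathrm T}\big)e^{AT_0}.
\]

Let $\lambda=\lc$. By \eqref{eq:cubic}, the eigenvalues of $A$ are $\pm\jj\Omega$ and $-b$, where $\Omega=(1-\mu\tau)^{-1/2}$ and $b=1/\tau-\mu$. The residue of $e_1^{\mathrm T}(sI-A)^{-1}e_1$ at $\jj\Omega$ is $\frac12(1+\mu/(b+\jj\Omega))$. If $\Omega T_0\notin2\pi\mathbb Z$, then $\det(I-e^{AT_0})>0$, and
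\begin{align*}
\frac{\det(I-\mathcal M)}{\det(I-e^{AT_0})}&=1+(1-q)e_1^{\mathrm T}e^{AT_0}(I-e^{AT_0})^{-1}e_1\\
&=\frac{(1-q)\mu\Omega}{2(b^2+\Omega^2)}\cot\frac{\Omega T_0}2+O(1),
\end{align*}
locally uniformly in $\tau\in(0,1/\mu)$. Since $\Omega$ ranges over $(1,\infty)$, we can choose $\tau$ with $\Omega T_0$ just below a multiple of $2\pi$. Then $\det(I-\mathcal M)<0$.

This inequality persists for $\lambda$ slightly above $\lc$ and for small $\epsilon$. It yields a real Floquet multiplier greater than one in a direction with $x\not\equiv0$. The unstable manifold of the periodic solution then contains a complete solution with $\tilde v\not\equiv0$, and Lemma~\ref{lem:att} applies.
\end{IEEEproof}

\section{Concluding Remarks and Directions for Future Work}\label{sec:end}

The small-gain condition extends to arbitrary passive lines. For admissible Li\'enard circuits, the slope bound can be removed, and for small $\mu$ the condition can be replaced by an exact one.

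Several questions remain. The optimality in Theorem~\ref{thm:gain} concerns the gain, and does not make the small-gain test necessary. We have not evaluated $\delta_0$ or $K_1$. For the cubic nonlinearity, we do not know whether \eqref{eq:new} is sufficient for all $\mu$; Theorem~\ref{thm:RL} places the threshold between $\lc$ and $(1+K_1\mu^2)\lc$. Dead-zone nonlinearities are covered by Theorem~\ref{thm:gain} but are not admissible, and we have not determined their exact threshold.

\appendices

\section{Proof of Lemma~\ref{lem:att}}\label{app:att}

We first record some estimates that are used throughout. Put
\[
\kappa(v)=\max_{|a|\le|v|}\phi'(a),\qquad\Phi(v)=v^2\kappa(v).
\]
Then $\phi'\le\kappa\le\beta\phi'$, $\kappa(2v)\le\beta\kappa(v)$, and $\kappa(v)>0$ for $v\ne0$. For real $w,x,a,b$, for $r\ge|w|$, and for $\epsilon\in(0,1)$,
\begin{gather}
k(w,x)\asymp\kappa(w)+\kappa(x),\label{eq:E1}\\
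\kappa(a)b^2\le\Phi(a)+\Phi(b),\label{eq:E2}\\
r\,k(w,x)|x|\le\epsilon\Phi(r)+C_\epsilon\Phi(x).\label{eq:E3}
\end{gather}
For \eqref{eq:E1}, let $m=\max\{|w|,|x|\}$. Then $|w+sx|\le2m$ on $[0,1]$, and $|w+sx|\ge m/4$ on a subset of measure at least $1/2$. For \eqref{eq:E2}, compare $|a|$ with $|b|$. For \eqref{eq:E3}, compare $|x|$ with $\epsilon r/\beta$ and use the doubling of $\kappa$.

Next, $\phi(w)/w=k(0,w)\asymp\kappa(w)$, and its lower limit at infinity exceeds $1$. So there are $R\ge1$ and $c\in(0,1)$ with $\kappa(R)\ge1$ and
\begin{equation}\label{eq:E4}
w(\phi(w)-w)\ge4c\,\Phi(w)\quad\text{for }|w|\ge R .
\end{equation}

We now prove the lemma. In this paragraph only, $C$ may depend on $\mu$ and on the network. Let $\eta$ be the network state. By the positive real lemma and stability, there are positive definite quadratic forms with $\dot V_1(\eta)\le v^{\mathrm T}i$ and $\dot V_2(\eta)\le-|\eta|^2+C|v|^2$. The function
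\[
V=\tfrac12(|v|^2+|z|^2)+V_1+\epsilon\Big(V_2+\sum_nv_n\tanh z_n\Big)
\]
is proper. By \eqref{eq:sys} and \eqref{eq:E4},
\[
\dot V\le C-(4c\mu-C\epsilon)\sum_n\Phi(v_n)-\frac\epsilon2|\eta|^2-\epsilon\sum_n|z_n| .
\]
For small $\epsilon$, this is at most $-1$ outside a compact set. Hence there is a compact global attractor. It is the union of the complete solutions, and it attracts bounded sets uniformly. This proves the first assertion.

If \eqref{eq:char} fails, the unstable subspace of the origin contains a vector with $\tilde v\ne0$. The unstable manifold is tangent to that subspace, so it contains a point with $\tilde v\ne0$. The solution through this point is complete. \hfill$\blacksquare$

\section{Estimates for the Mean Voltage}\label{app:mean}

Fix a complete solution, and put
\[
F=\av{\Phi(x)},\qquad D=\av{kx^2},\qquad J_T=\int_{-T}^TD\,dt .
\]
By \eqref{eq:E1}, $D\asymp F+\kappa(w)\av{x^2}$. From now on, $C$ depends only on $\phi$.

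We write $\varepsilon_T$ for any quantity that is bounded as $T\to\infty$, and that tends to zero if $D\in\mathcal L_1(\mathbb R)$. It may depend on $\mu$, the network, and the solution. If $D\in\mathcal L_1$, then $x\to0$ as $|t|\to\infty$ by uniform continuity. In that case $Yx\to0$, and $\dot x\to0$ because $\ddot x$ is bounded. By \eqref{eq:diff}, also $\tilde z\to0$.

The first lemma says that large excursions of the mean must be paid for by dissipation. Related input-to-state estimates appear in \cite{Arcak,Kim}; here we need constants that do not depend on $\mu$.

\begin{lem}\label{lem:exc}
There is $W$, depending only on $\phi$, such that $H:=F+\Phi(w)1_{|w|>W}$ satisfies $\int_{-T}^TH\,dt\lesssim J_T+\varepsilon_T$.
\end{lem}

\begin{IEEEproof}
By \eqref{eq:E3} and \eqref{eq:E4}, the function $p$ in \eqref{eq:mean} satisfies
\begin{align*}
wp&\ge3c\,\Phi(w)-CF&&\text{if }|w|\ge R,\\
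|p|&\le C(1+F)&&\text{if }|w|<R .
\end{align*}
Let $m=\max\{1,\mu\}$ and
\[
E=\tfrac12(w^2+\bar z^2)+\frac\mu m\sat_R(w)\sat_1(c\bar z).
\]
All derivatives below are taken almost everywhere. Where $|w|\ge R$,
\[
\dot E\le\mu(-wp+cR|w|)\le\mu(-2c\,\Phi(w)+CF).
\]
Where $|w|<R$ and $|\bar z|\ge Zm$, with $Z>1/c$ a large constant,
\[
\dot E\le\mu\big((R+1)|p|-Z\big)\le\mu(-1+CF).
\]
Put $E_0=\frac12(R^2+Z^2m^2)+R$. One of the two cases occurs whenever $E>E_0$. Integrating the derivative of $U_1=(E-E_0)_+$ gives
\begin{equation}\label{eq:U1}
\int_{-T}^T(1+\Phi(w))1_{E>E_0}\,dt\lesssim J_T+\frac{U_1(-T)}\mu .
\end{equation}
If $D\in\mathcal L_1$, then $\{U_1>0\}$ has finite measure. Since $U_1$ is Lipschitz in $t$, it then tends to zero, so $U_1(-T)=\varepsilon_T$. Where $E\le E_0$, we have $|w|,|\bar z|\le Z_1m$ for a constant $Z_1$. For $\mu\le1$, this proves the lemma with any $W\ge Z_1$.

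Let $\mu>1$. Put $W_1=\max\{R,(Z_1+1)/c\}$ and $U_2=\frac12\alpha^2\chi$, where
\begin{align*}
\alpha&=\min\{(|w|-W_1)_+,Z_1\mu\},\\
\chi&=\min\{(Z_1+1-|\bar z|/\mu)_+,1\}.
\end{align*}
Where $E\le E_0$, we have $\chi=1$ and $\alpha=(|w|-W_1)_+<Z_1\mu$. Since $|\dot\chi|\le|w|/\mu$, it follows that $\alpha^2|\dot\chi|\le Z_1w^21_{E>E_0}$. Where $\chi>0$ and $0<\alpha<Z_1\mu$,
\[
|w|\dot\alpha\le\mu\big((Z_1+1)|w|-wp\big)\le\mu(-c\,\Phi(w)+CF).
\]
Integrating $\dot U_2$, and using $\alpha\le|w|$ and \eqref{eq:U1}, we obtain
\[
\int_{-T}^T(|w|-W_1)_+|w|\kappa(w)\,dt\lesssim J_T+\varepsilon_T+\frac{U_2(-T)}\mu .
\]
If $D\in\mathcal L_1$, the Lipschitz function $\alpha$ is therefore integrable, so $U_2(-T)=\varepsilon_T$. Take $W=2W_1$.
\end{IEEEproof}

The second lemma says that the mean voltage cannot be much smaller at both ends of a short interval than at its center, except at times that are already paid for.

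\begin{lem}\label{lem:shift}
There is $K_0$, depending only on $\phi$, with the following property. Let $0<t_0\le1$ and $\mu t_0\le1/K_0$, and let $\bar H(t)$ be the average of $H$ over $\mathcal I=[t-t_0,t+t_0]$. If $|w(t)|\le W$, then
\[
\Phi(w(t))\le\bar H(t)\quad\text{or}\quad|w(t)|\le4\max_\pm|w(t\pm t_0)| .
\]
\end{lem}

\begin{IEEEproof}
Let $r=|w(t)|$ and $A=\max_{\mathcal I}|w|$. Suppose that $\bar H(t)<\Phi(r)$, so that $r>0$. For $s\in\mathcal I$, apply \eqref{eq:E3} with $r'=\max\{r,|w(s)|\}\le A$ to get
\[
|p(s)|\lesssim r'+r'\kappa(r')+F(s)/r'\lesssim A+H(s)/r .
\]
The last step uses $\kappa(r')\le\kappa(W)$ if $r'\le W$, and $\Phi(r')\le H(s)$ otherwise. Hence the average of $|p|$ over $\mathcal I$ is $\lesssim A+r\kappa(r)\lesssim A$.

By variation of constants in \eqref{eq:mean}, $w$ differs on $\mathcal I$ from a sinusoid of unit frequency by at most $C\mu t_0A$. This is at most $A/6$ if $K_0$ is large. On $\mathcal I$, such a sinusoid is bounded by $1/\cos t_0\le2$ times its larger endpoint modulus. Thus
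\[
A\le A/6+2\big(\max_\pm|w(t\pm t_0)|+A/6\big),
\]
which gives the second alternative.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:mult}}\label{app:mult}

We keep the notation of Appendix~\ref{app:mean} and take $K\ge K_0$. It suffices to prove that $J_T\le\varepsilon_T$. Indeed, this first gives $D\in\mathcal L_1$, and then $\int_{\mathbb R}D=0$. Hence $x\equiv0$, and Lemma~\ref{lem:att} applies.

\emph{Step 1: truncation.} Let $\chi_T$ be a smooth cutoff that equals one for $|t|\le T+1$ and zero for $|t|\ge T+2$, with transitions of fixed shape. Put $\zeta=\chi_T\tilde z$ and $\xi=\dot\zeta$. Then $\xi\perp\one$, and $\xi=x$ for $|t|\le T+1$. By \eqref{eq:diff},
\begin{equation}\label{eq:cut}
\dot\xi-\mu\xi+\zeta+Y\xi=-\mu\Pi(k\xi)+\rho,
\end{equation}
where
\begin{multline*}
\rho=2\dot\chi_Tx+(\ddot\chi_T-\mu\dot\chi_T)\tilde z+\mu\dot\chi_T\Pi(k\tilde z)\\
+Y(\dot\chi_T\tilde z)+\big(Y(\chi_Tx)-\chi_TYx\big).
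\end{multline*}
The operator $Y$ is a constant matrix plus convolution with an exponentially decaying kernel. So, for some $b>0$, $\|\rho\|_1$ is at most a constant independent of $T$ times
\[
\int e^{-b\,\left||t|-T\right|}\big(|x(t)|+|\tilde z(t)|\big)\,dt .
\]
Thus $\|\rho\|_1=\varepsilon_T$.

\emph{Step 2: the multiplier.} Write $\xi_\pm(t)=\xi(t\pm t_0)$, and put
\[
f_1=h*\xi-\tfrac{c_1}2(\xi_+-\xi_-),\qquad f_2=\tfrac12(\xi_++\xi_-)-c_2\xi,
\]
and $\mathcal R=\int_{\mathbb R}\av{f_1^2+c_1^2f_2^2}\,dt$. The Fourier symbols of the maps $\xi\mapsto f_1$ and $\xi\mapsto f_2$ are $\jj(\psi-c_1\sin\omega t_0)$ and $\cos\omega t_0-c_2$.

Pair \eqref{eq:cut} with $\xi+h*\xi$, which is orthogonal to $\one$ and bounded uniformly in $T$. Plancherel's theorem and \eqref{eq:mult} give
\[
K\mathcal R\le-\int_{-T}^T\av{k\xi(\xi+h*\xi)}\,dt+\varepsilon_T .
\]
Since $k\ge0$, it follows that
\begin{equation}\label{eq:main}
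2K\mathcal R+J_T\le\int_{-T}^T\av{k\,(h*\xi)^2}\,dt+\varepsilon_T .
\end{equation}

\emph{Step 3: the defect.} By \eqref{eq:E1},
\[
k_n\lesssim\kappa(x_n)+\kappa(w)1_{|w|>W}+\kappa(w)1_{|w|\le W}.
\]
For the first two terms, use $(h*\xi_n)^2\le\|h\|_1\,(|h|*\xi_n^2)$, then \eqref{eq:E2}, and then Lemma~\ref{lem:exc}. Their contribution to the integral in \eqref{eq:main} is
\[
\lesssim\|h\|_1^2\Big(\int_{-T}^TH\,dt+\int_{\mathbb R}\av{\Phi(\xi)}\,dt\Big)\lesssim\|h\|_1^2J_T+\varepsilon_T .
\]

For the third term, let $|t|\le T$ and $|w(t)|\le W$. We claim that
\begin{multline}\label{eq:claim}
\kappa(w(t))\av{\xi_+^2+\xi_-^2}(t)\lesssim\bar H(t)+\av{f_2^2}(t)\\
+D(t-t_0)+D(t)+D(t+t_0).
\end{multline}
Under the first alternative of Lemma~\ref{lem:shift}, this follows from \eqref{eq:E2}. Under the second, we have $\kappa(w(t))\le\beta^2\kappa(w(t\pm t_0))$ for one choice of sign, say $+$. Then $\kappa(w(t))\av{\xi_+^2}\lesssim D(t+t_0)$. The other shift is $\xi_-=2f_2+2c_2\xi-\xi_+$. Since $\kappa(w(t))\av{\xi^2}\lesssim D(t)$ and $\kappa(w(t))\le\kappa(W)$, the claim follows.

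Now write $h*\xi=f_1+\frac{c_1}2(\xi_+-\xi_-)$ and integrate \eqref{eq:claim}. By Lemma~\ref{lem:exc}, the third term contributes $\lesssim\mathcal R+c_1^2J_T+\varepsilon_T$. So \eqref{eq:main} becomes
\[
2K\mathcal R+J_T\le C\mathcal R+CK^{-2}J_T+\varepsilon_T,
\]
where $C$ depends only on $\phi$. For $K$ large, this gives $J_T\le\varepsilon_T$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Dhople} S. V. Dhople, B. B. Johnson, F. D\"orfler, and A. O. Hamadeh, ``Synchronization of nonlinear circuits in dynamic electrical networks with general topologies,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~61, 2014. Theorem numbers refer to arXiv:1310.4550.
\bibitem{Johnson} B. B. Johnson, S. V. Dhople, A. O. Hamadeh, and P. T. Krein, ``Synchronization of parallel single-phase inverters with virtual oscillator control,'' \emph{IEEE Trans. Power Electron.}, vol.~29, 2014.
\bibitem{Torres} L. A. B. T\^orres, J. P. Hespanha, and J. Moehlis, ``Synchronization of identical oscillators coupled through a symmetric network with dynamics: A constructive approach with applications to parallel operation of inverters,'' \emph{IEEE Trans. Autom. Control}, vol.~60, pp.~3226--3241, 2015.
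\bibitem{Kim} H. Kim and C. De Persis, ``Adaptation and disturbance rejection for output synchronization of incrementally output-feedback passive systems,'' arXiv:1509.03840.
\bibitem{SinhaU} M. Sinha, F. D\"orfler, B. B. Johnson, and S. V. Dhople, ``Synchronization of Li\'enard-type oscillators in uniform electrical networks,'' in \emph{Proc. American Control Conf.}, 2016.
\bibitem{SinhaH} M. Sinha, F. D\"orfler, B. B. Johnson, and S. V. Dhople, ``Synchronization of Li\'enard-type oscillators in heterogenous electrical networks,'' in \emph{Proc. Indian Control Conf.}, 2018.
\bibitem{Gross} D. Gro\ss, M. Colombino, J.-S. Brouillon, and F. D\"orfler, ``The effect of transmission-line dynamics on grid-forming dispatchable virtual oscillator control,'' arXiv:1802.08881.
\bibitem{Tuna} S. E. Tuna, ``Synchronization of linear oscillators coupled through dynamic networks with interior nodes,'' arXiv:1906.08572.
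\bibitem{Wang} D. Wang, W. Chen, and L. Qiu, ``Synchronization of diverse agents via phase analysis,'' arXiv:2211.04261.
\bibitem{Milton} G. W. Milton, ``Multicomponent composites, electrical networks and new types of continued fraction I, II,'' \emph{Commun. Math. Phys.}, vol.~111, 1987.
\bibitem{ZF} G. Zames and P. L. Falb, ``Stability conditions for systems with monotone and slope-restricted nonlinearities,'' \emph{SIAM J. Control}, vol.~6, 1968.
\bibitem{Kulkarni} V. V. Kulkarni and M. G. Safonov, ``Incremental positivity nonpreservation by stability multipliers,'' \emph{IEEE Trans. Autom. Control}, vol.~47, 2002.
\bibitem{Heath} W. P. Heath, S. Das, and J. Carrasco, ``Multipliers for forced Lurye systems with slope-restricted nonlinearities,'' arXiv:2512.24453.
\bibitem{Kron} F. D\"orfler and F. Bullo, ``Kron reduction of graphs with applications to electrical networks,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~60, 2013.
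\bibitem{Arcak} M. Arcak and A. Teel, ``Input-to-state stability for a class of Lurie systems,'' \emph{Automatica}, vol.~38, 2002.
\end{thebibliography}
\end{document}
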